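\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{The Possible Complexities of the Subpower Membership Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\dproblem}[3]{%
\begin{center}
\begin{tabular}{l p{0.72\textwidth}}
\multicolumn{2}{l}{\textbf{#1}}\\
Instance: & #2\\
Question: & #3
\end{tabular}
\end{center}}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sy}{\mathcal{S}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\SMP}{\textnormal{SMP}}
\newcommand{\GEN}{\textnormal{GEN}}
\newcommand{\HORN}{\textnormal{HORN}}
\newcommand{\QP}{\textnormal{QP}}
\newcommand{\Cl}{\operatorname{Cl}}
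\newcommand{\at}{\operatorname{at}}
\newcommand{\past}{\mathsf{past}}
\newcommand{\now}{\mathsf{now}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\wait}{\mathsf{wait}}
\newcommand{\start}{\operatorname{start}}
\newcommand{\step}{\operatorname{step}}
\newcommand{\use}{\operatorname{use}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}

\begin{document}

\begin{abstract}
We characterize the complexities which the subpower membership problem of a finite algebra can have. Up to polynomial-time Turing equivalence, these problems are exactly the generation problems for polynomial-time decidable systems of length-preserving rules on words. All of these complexities occur under each idempotent or linear strong Maltsev condition which does not force finite algebras to have a cube term. Every strong Maltsev condition which does not force a cube term, linear or not, admits an EXPTIME-complete problem. As applications, we obtain subpower membership problems which are complete for each level of the polynomial hierarchy, and others which are equivalent to \#SAT. We also prove, with no complexity-theoretic assumption, that the complexities which occur are densely ordered, and that it is undecidable whether the subpower membership problem of a given finite algebra is in P.
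\end{abstract}

\maketitle

\section{Introduction}
Let $\A$ be a fixed finite algebra with finitely many basic operations. Its subpower membership problem is the following.
\dproblem{SMP($\A$)}{A positive integer $m$, a set $S \subseteq A^m$, and a tuple $b \in A^m$.}{Does $b$ belong to the subuniverse $\langle S\rangle_\A$ of $\A^m$ generated by $S$?}
The problem always lies in EXPTIME, and M. Kozik \cite{Koz} constructed an algebra for which it is EXPTIME-complete. It is in P for groups \cite{FHL}, for algebras with a near-unanimity term \cite{BP}, and for several classes of nilpotent Maltsev algebras \cite{May,Kom,FKR,Wyn}. It is in NP whenever $\A$ has a cube term \cite{BMS}. Semigroups provide NP-complete and PSPACE-complete cases, and dichotomy theorems are known for commutative semigroups, bands, and inverse semigroups \cite{BKMS,St1,St2,FSTW}. J. Shriner \cite{Sh1} proved that a consistent strong \emph{linear} Maltsev condition which does not imply a cube term is satisfied by a finite algebra with EXPTIME-complete SMP. In his thesis \cite{Sh2} he also found NP-complete and PSPACE-complete examples in varieties which are congruence distributive and congruence $k$-permutable ($k\geq 3$).

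Wherever these papers determine the complexity, the problem is in P or is complete for NP, PSPACE, or EXPTIME. Two general questions lie behind this work. Which complexities can $\SMP(\A)$ have? Which of them can be excluded by a Maltsev condition?

We answer the first question, and we answer the second for all idempotent and all linear strong Maltsev conditions. Consider any polynomial-time decidable set of rules, each of which derives a word from a bounded number of words of the same length. The generation problem for these rules asks whether one given word can be derived from other given words. Membership in matrix groups over the two-element field is such a problem. So is $\SMP(\A)$, where the rules act on each letter separately. Our main result, Theorem~\ref{main}, says that this last restriction costs nothing: \emph{every} generation problem is polynomial-time Turing equivalent to some $\SMP(\A)$. Moreover, $\A$ can be chosen to satisfy any idempotent or linear strong Maltsev condition which holds in some finite algebra without a cube term. Thus a condition of either kind forces a cube term in finite algebras or else excludes no complexity at all. In Theorem~\ref{hard} we also remove the linearity hypothesis from Shriner's hardness theorem, with no assumption of idempotence.

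In Section~4 we deduce that $\SMP(\A)$ can be complete for coNP or any other level of the polynomial hierarchy, can be equivalent to \#SAT, and can be solvable in quasi-polynomial but not in polynomial time. The complexities which occur are densely ordered, so there is no classification into finitely many polynomial-time degrees. There is also no decidable criterion for $\SMP(\A)\in\mathrm{P}$. These statements are unconditional, and they hold already for congruence distributive, congruence $3$-permutable varieties. On the other hand, not every problem in EXPTIME is equivalent to a subpower membership problem, unless $\mathrm{2EXPTIME}=\mathrm{EXPSPACE}$.

Generation problems for polynomial-time operations on words were studied by B\"ohler, Gla\ss er, Schwarz, and Wagner \cite{BGSW}. Simulating a machine in the coordinates of a power is the standard way to prove lower bounds for the SMP, as in \cite{Koz}, and we borrow from \cite{Sh1} the idea of protecting a computation with an absorbing zero. Our main task is the matching upper bound. The generators of an arbitrary instance may describe many incompatible arrangements of the coordinates, or intermediate stages of computations which never took place. Our treatment of ambiguous instances is in the spirit of M. Vyalyi's universality theorem for regular realizability problems \cite{Vya}.

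\section{Preliminaries}
All languages of algebras are finite, and constants are treated as unary operations. We write $[m]=\{1,\dots,m\}$ and regard $m$-tuples and words of length $m$ as functions on $[m]$. The problem $\SMP(\K)$ also makes sense for a finite \emph{partial} algebra $\K$: an operation may be applied to tuples only if it is defined in every coordinate. We write $\leq_m$ and $\leq_T$ for polynomial-time many-one and Turing reducibility, and $\equiv_m$ and $\equiv_T$ for the corresponding equivalences.

A \emph{strong Maltsev condition} $\M=(\Hs,\Sigma)$ consists of a finite set $\Hs$ of operation symbols and a finite set $\Sigma$ of identities in these symbols. A \emph{model} of $\M$ is an algebra in the language $\Hs$ in which $\Sigma$ holds. An algebra \emph{satisfies} $\M$ if some of its term operations form a model of $\M$. The condition is \emph{linear} if each side of each identity has at most one occurrence of an operation symbol. It is \emph{idempotent} if $\Sigma$ implies $h(x,\dots,x)\approx x$ for all $h\in\Hs$.

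A term $c$ is a \emph{cube term} of an algebra if, for each argument position of $c$, the algebra satisfies an identity $c(z_1,\dots,z_n)\approx y$ with all $z_i\in\{x,y\}$ and with $x$ in that position. We say that $\M$ \emph{forces a cube term} if every finite algebra which satisfies $\M$ has one. Otherwise, by passing to a reduct, we find a finite model of $\M$ without a cube term.

A \emph{blocker} of an algebra $\D$ is a nonempty proper subset $C\subset D$ such that each basic operation $h$ has an index $i$ for which $x_i\in C$ implies $h(x_1,\dots,x_n)\in C$.

\begin{lemma}\label{blocker}
If a strong Maltsev condition $\M$ is idempotent or linear and does not force a cube term, then $\M$ has a finite model with a blocker.
\end{lemma}
\begin{proof}
Take a finite model without a cube term. Markovi\'c, Mar\'oti, and McKenzie \cite{MMM} proved that a finite idempotent algebra without a cube term has a subalgebra with a blocker. This settles the idempotent case.

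If $\M$ is linear, the model shows that $\Sigma$ is consistent and does not make any $h\in\Hs$ a cube term. By \cite[Corollary 4.1]{Sh1}, every such linear condition is satisfied by the two-element algebra with the operation $\neg x\wedge y$. Each term operation of that algebra is bounded above by one of its variables, so $\{0\}$ is a blocker of the resulting model.
\end{proof}

Let $\Gamma$ be a nonempty finite alphabet. A \emph{rule of length $n\geq 1$} with $j\geq 0$ premises is an expression
\[
u_1,\dots,u_j\Rightarrow u_0 \qquad (u_0,\dots,u_j\in\Gamma^n).
\]
We identify it with a word of length $n$ over the alphabet $\Gamma^{j+1}$. A \emph{rule system} is a polynomial-time decidable set $\R$ of rules with a bounded number of premises. It is \emph{regular} if, for each $j$, its rules with $j$ premises form a regular language. For $S\subseteq\Gamma^n$, let $\langle S\rangle_\R$ be the least subset of $\Gamma^n$ which contains $S$ and is closed under the rules of $\R$ of length $n$. The \emph{generation problem} of $\R$ is the following.
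\dproblem{GEN($\R$)}{A positive integer $n$, a set $S\subseteq \Gamma^n$, and a word $b\in\Gamma^n$.}{Is $b\in\langle S\rangle_\R$?}

To obtain many-one equivalences, we use a variant in which the input supplies finitely many extra rules. An \emph{atom} is a nonempty word over $\Gamma$ or a propositional variable. A \emph{clause} is an expression $\alpha_1,\dots,\alpha_j\Rightarrow\alpha_0$, where $j\geq 0$ and the $\alpha_i$ are arbitrary atoms. Let $\Cl(\R,\Phi)$ be the least set of atoms which is closed under $\R$ and under the set of clauses $\Phi$.
\dproblem{HORN($\R$)}{A finite set $\Phi$ of clauses and an atom $\beta$.}{Is $\beta\in\Cl(\R,\Phi)$?}
We write $\HORN^=(\R)$ for the restriction to instances in which all words have the same length. Rules of length $n$ are irrelevant to an instance in which no word of length $n$ occurs.

\begin{lemma}\label{horn}
For every rule system $\R$ we have
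\[
\GEN(\R)\leq_m\HORN(\R)\leq_T\GEN(\R).
\]
If $\GEN(\R)$ lies in a level $\Sigma^p_k$ or $\Pi^p_k$ $(k\geq1)$ of the polynomial hierarchy, then $\HORN(\R)$ lies in the same level.
\end{lemma}
\begin{proof}
For the first reduction, use the clauses $\Rightarrow s$ with $s\in S$.

Let $E$ be the set of atoms which occur in an instance $(\Phi,\beta)$. Call $X\subseteq E$ \emph{stable} if it is closed under $\Phi$ and contains every word $w\in E$ with $w\in\langle X\cap\Gamma^{|w|}\rangle_\R$. The set $\Cl(\R,\Phi)\cap E$ is stable. If $X$ is stable, then $X\cup\bigcup_n\langle X\cap\Gamma^n\rangle_\R$ meets $E$ in $X$, and so is closed under both $\R$ and $\Phi$. Hence $\Cl(\R,\Phi)\cap E$ is the least stable set. With an oracle for $\GEN(\R)$, we compute it by adding one atom at a time.

If $\GEN(\R)\in\Sigma^p_k$, we certify a `yes' answer by guessing the order in which atoms are added. If $\GEN(\R)\in\Pi^p_k$, we certify a `no' answer by guessing a stable set which omits $\beta$. In both cases the guess is verified by a conjunction of polynomially many $\Sigma_k^p$ statements.
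\end{proof}

\section{The SMP, Generation Problems, and Maltsev Conditions}
The following is our main theorem. The empty condition $\M=(\emptyset,\emptyset)$ meets its hypotheses.

\begin{theorem}\label{main}
Let $\M=(\Hs,\Sigma)$ be a strong Maltsev condition which is idempotent or linear and does not force a cube term.
\begin{enumerate}
\item[{\rm(i)}] For every rule system $\R$ there is a finite algebra $\B$ which satisfies $\M$ and has $\SMP(\B)\equiv_m\HORN(\R)$. The algebra can be computed from a polynomially clocked machine which decides $\R$, together with the alphabet and a bound on the number of premises.
\item[{\rm(ii)}] For a decision problem $L$, the following are equivalent:
 \begin{enumerate}
 \item[{\rm(a)}] $L\equiv_T\SMP(\A)$ for some finite algebra $\A$.
 \item[{\rm(b)}] $L\equiv_T\SMP(\B)$ for some finite algebra $\B$ which satisfies $\M$.
 \item[{\rm(c)}] $L\equiv_T\GEN(\R)$ for some rule system $\R$.
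 \end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
(i) We construct a regular rule system $\Sy$, a finite partial algebra $\K$, and a finite algebra $\B$ such that
\[
\HORN(\R)\equiv_m\HORN^=(\Sy)\equiv_m\SMP(\K)\equiv_m\SMP(\B).
\]
All four problems have both `yes' and `no' instances, so a reduction may answer an instance outright.

The first two steps follow one principle. A rule is written down in full, then verified, and only then applied to its premises. Every intermediate stage of the verification carries the rule with it. A forged intermediate stage in the input therefore contributes only a few extra clauses, which we can list.

\medskip\noindent\emph{Step 1: the regular system $\Sy$.}
Let $\R$ have alphabet $\Gamma$ and at most $k$ premises in each rule. Fix a deterministic Turing machine with one tape, infinite to the right, which decides $\R$. By the standard oblivious simulation \cite[Chapter 1]{AB}, we may assume that it halts on every input of length $n$ after exactly $\theta(n)\geq n$ steps, where $\theta$ is polynomially bounded. We can compute $\theta(n)$ by running the machine. For a word $u$ with $|u|\leq N$, let $u^{(N)}$ be $u$ padded to length $N$ with a new letter $\square$.

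A \emph{record of length $N$} is a triple $(z,\gamma,i)$ in which
\begin{itemize}
\item $z$ is a rule over $\Gamma$, not necessarily in $\R$, with at most $k$ premises and length at most $N$;
\item $\gamma$ is a configuration of the machine whose head and nonblank cells are among the first $N$ cells;
\item $0\leq i<N$.
\end{itemize}
We write a record as a word of length $N$ with three tracks, over an alphabet disjoint from $\Gamma\cup\{\square\}$. The first track holds $z^{(N)}$. The second holds the tape, with the state written in the scanned cell. The third holds a single mark, in position $i+1$.

A record is \emph{initial} if $i=0$ and $\gamma$ is the initial configuration on input $z$. It is \emph{accepting} if $\gamma$ is in the accepting halting state. Its \emph{successor} is $(z,\gamma',i+1)$, provided that $\gamma$ has a next configuration $\gamma'$ and this triple is again a record of length $N$. For each $N$, the system $\Sy$ has the following rules of length $N$:
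\begin{enumerate}
\item[(R1)] $\Rightarrow c$, for each initial record $c$;
\item[(R2)] $c\Rightarrow c'$, where $c'$ is the successor of the record $c$;
\item[(R3)] $c,u_1^{(N)},\dots,u_j^{(N)}\Rightarrow u_0^{(N)}$, where $c$ is an accepting record whose first component is $u_1,\dots,u_j\Rightarrow u_0$;
\item[(R4)] $w\Rightarrow w$, for every word $w$.
\end{enumerate}
These rules are recognized by comparing neighbouring positions and checking that there is one head and one mark, so $\Sy$ is regular. The rules (R4) do not affect closures, but will be useful in Step~2.

\begin{claim}\label{regular}
$\HORN(\R)\equiv_m\HORN^=(\Sy)$.
\end{claim}
\begin{claimproof}
Call a record \emph{genuine} if it is initial or is an iterated successor of an initial record. This can be tested in polynomial time, since taking successors does not change $z$. After $i$ steps the head is within the first $i+1$ cells. Hence a rule $z$ of length $n$ is the first component of a genuine accepting record of length $N$ if and only if $z\in\R$ and $\theta(n)<N$. Let $\R_N$ consist of these rules $z$, with all their words padded to length $N$.

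Let $(\Phi,\beta)$ be an instance of $\HORN^=(\Sy)$ with words of length $N$. (Take $N=1$ if no word occurs.) Let $E$ consist of the records which occur in the instance and all their iterated successors. Each record has fewer than $N$ iterated successors. Form $\Phi'$ by adding to $\Phi$ the clauses $\Rightarrow c$ for genuine $c\in E$, and the rules (R2) and (R3) with $c\in E$. This takes polynomial time.

Put $Y=\Cl(\R_N,\Phi')$. Clearly $Y\subseteq\Cl(\Sy,\Phi)$. Let $Y'$ be the union of $Y$ with the set of genuine records of length $N$. Every record in $Y$ belongs to $E$, and every genuine record in $E$ belongs to $Y$. In particular, $Y$ and $Y'$ contain the same atoms of the instance, so $Y'$ is closed under $\Phi$. It is also closed under the rules of $\Sy$ of length $N$. Indeed, consider a rule (R2) or (R3) with premises in $Y'$. If $c\in Y$, the rule belongs to $\Phi'$. Otherwise $c$ is genuine, and the conclusion is a genuine record or follows by a rule of $\R_N$. We conclude that $\beta\in\Cl(\Sy,\Phi)$ if and only if $\beta\in Y$.

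Now rename the atoms of $(\Phi',\beta)$. Replace $u^{(N)}$ by $u$ whenever $u$ is a nonempty word over $\Gamma$ with $\theta(|u|)<N$. Replace all other words by distinct new variables. The first replacement turns $\R_N$ into the set of all rules of $\R$ whose length $n$ satisfies $\theta(n)<N$, and no other lengths occur in the new instance. We have thus obtained an instance of $\HORN(\R)$ with the same answer.

Conversely, given an instance of $\HORN(\R)$, take the least $N\geq1$ with $N>\theta(|u|)$ for all its words $u$, and pad these words to length $N$. The reduction just described returns the original instance, so padding preserves the answer.
\end{claimproof}

\noindent\emph{Step 2: the partial algebra $\K$.}
Let $\Lambda$ be the alphabet of $\Sy$; it has at least two letters. Let $d\geq2$ bound the number of premises, and put $I=\{0,\dots,d\}$. The elements of $I$ will be called \emph{tracks}. Since $\Sy$ is regular, there is a deterministic finite automaton over $\Lambda^I$, with state set $Q_0$, initial state $q_0$, transition function $\delta$, and subsets $F_0,\dots,F_d\subseteq Q_0$, which has the following property. After reading nonempty words $u_0,\dots,u_d$ of equal length in parallel, it is in $F_j$ if and only if $u_1,\dots,u_j\Rightarrow u_0$ belongs to $\Sy$.

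Add new states to form $Q=Q_0\cup\{*,f_0,\dots,f_d\}$. The universe $K$ is the disjoint union of the four sets
\begin{gather*}
\Lambda,\qquad P=\{\past,\now,\last,\wait\},\\
W=\Lambda^I,\qquad T=W\times\{0,1\}^I\times Q.
\end{gather*}
A \emph{move} is a triple $(q,\rho,q')$, where $q,q'\in Q$ and $\rho$ is a condition on pairs $(x,p)\in W\times P^I$. We use the following moves.
\begin{enumerate}
\item[(M1)] For $q\in Q_0$ and $a\in\Lambda^I$, a move from $q$ to $\delta(q,a)$. Its condition is that, for all $t\in I$, we have $p_t\neq\last$, and $x_t=a_t$ if $p_t=\now$.
\item[(M2)] For $q\in Q_0$, $a\in\Lambda^I$, and $j\in I$ with $\delta(q,a)\in F_j$, a move from $q$ to $f_j$. Its condition is that, for all $t\in I$, we have $p_t\in\{\past,\last\}$, and $x_t=a_t$ if $p_t=\last$.
\item[(M3)] A move from $*$ to $*$, whose condition always holds.
\item[(M4)] A move from $*$ to $f_0$. Its condition is that $(p_0,p_1)$ is neither $(\now,\now)$ nor $(\last,\last)$.
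\end{enumerate}
No move leaves any of the states $f_j$. The operations of $\K$ are as follows.
\begin{enumerate}
\item[(O1)] All functions $K^2\to W$.
\item[(O2)] For $q\in\{q_0,*\}$, the operation $\start_q(x)=(x,(0,\dots,0),q)$, defined for $x\in W$.
\item[(O3)] For each move $\tau=(q,\rho,q')$, the operation
\[
\step_\tau((x,\eps,q),p_0,\dots,p_d)=(x,\eps',q').
\]
It is defined when $p\in P^I$, the pair $(x,p)$ satisfies $\rho$, and $\eps_t=1\iff p_t=\past$ for all $t\in I$. The new bits are given by $\eps'_t=0\iff p_t=\wait$.
\item[(O4)] For $j\in I$, the operation
\[
\use_j((x,\eps,f_j),y_1,\dots,y_j)=x_0\in\Lambda,
\]
defined when $y_t=x_t$ for $1\leq t\leq j$.
\end{enumerate}

We analyze an arbitrary instance $S\subseteq K^m$, $b\in K^m$ of $\SMP(\K)$. Write $G=\langle S\rangle_\K$. If $S=\emptyset$, the answer is `no'. If two coordinates agree on all members of $S$, then either $b$ differs on them and the answer is `no', or one of them can be deleted. We therefore assume that $S$ is nonempty and separates the coordinates.

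It follows that $W^m\subseteq G$. To see this, use two elements of $W$ as truth values. The operations (O1) produce the characteristic tuple of each set $\{r\mid s(r)=\kappa\}$ with $s\in S$ and $\kappa\in K$. Taking intersections, they produce the characteristic tuple of each single coordinate. With these they can change a tuple of $W^m$ at will, one coordinate at a time.

Each operation has its range inside one of $\Lambda$, $W$, and $T$. Thus
\[
G\subseteq S\cup\Lambda^m\cup W^m\cup T^m.
\]
In particular, $G\cap P^m=S\cap P^m$. We call the members of this set \emph{pointers}. Define a directed graph on $T^m$ with an edge from $c$ to $\step_\tau(c,p_0,\dots,p_d)$ whenever $p_0,\dots,p_d$ are pointers and this tuple is defined. Then $G\cap T^m$ consists of the vertices which are reachable from $S\cap T^m$ or from a tuple $\start_q(x)$ with $x\in W^m$ and $q\in\{q_0,*\}$.

Along an edge the $W^m$-component does not change, and the other two components of the new vertex are determined by the move and the pointers. So only $O(|S|^{d+1})$ vertices are reachable from a given vertex, and they can be listed in polynomial time. If $b\in T^m$, we can now decide whether $b\in G$: we search from $S\cap T^m$ and from the two start tuples which have the same $W^m$-component as $b$. The only case which remains is $b\in\Lambda^m$.

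Call $c\in T^m$ a \emph{certificate} if it has the same state $f_j$ in every coordinate. We view its $W^m$-component as a list $x_0,\dots,x_d\in\Lambda^m$, and say that $c$ \emph{certifies} the implication $x_1,\dots,x_j\Rightarrow x_0$. By (O4), $G\cap\Lambda^m$ is the least set which contains $S\cap\Lambda^m$ and is closed under the implications certified by members of $G$.

For a map $\phi\colon[m]\to[n]$ and $i\in[n]$, define $p^\phi_i\in P^m$ by
\[
p_i^\phi(r)=
\begin{cases}
\past&\text{if }\phi(r)<i,\\
\now&\text{if }\phi(r)=i<n,\\
\last&\text{if }\phi(r)=i=n,\\
\wait&\text{if }\phi(r)>i.
\end{cases}
\]
We call $\phi$ a \emph{frame of length $n$} if $p_1^\phi,\dots,p_n^\phi$ are all pointers. A frame represents a word $u\in\Lambda^n$ by the tuple $u\circ\phi\in\Lambda^m$. An instance may have no frames, or very many.

\begin{claim}\label{scan}
The implications certified by vertices reachable from the set $\{\start_{q_0}(x)\mid x\in W^m\}$ are exactly those of the form
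\[
u_1\circ\phi_1,\dots,u_j\circ\phi_j\Rightarrow u_0\circ\phi_0,
\]
where $u_1,\dots,u_j\Rightarrow u_0$ is a rule of $\Sy$ and $\phi_0,\dots,\phi_j$ are frames of the same length as this rule.
\end{claim}
\begin{claimproof}
A path of length $n$ from $\start_{q_0}(x)$ to a certificate with state $f_j$ uses $n-1$ moves (M1), followed by one move (M2). The letters $a\in\Lambda^I$ of these moves spell words $u_0,\dots,u_d\in\Lambda^n$, and $u_1,\dots,u_j\Rightarrow u_0$ belongs to $\Sy$.

Fix a track $t$ and a coordinate $r$, and consider the $n$ symbols which the pointers on track $t$ have in coordinate $r$. By the conditions on $\eps_t$, the symbol $\past$ occurs exactly in the positions after the first symbol different from $\wait$. The final symbol is not $\wait$. So there is exactly one position, say $\phi_t(r)$, at which the symbol is $\now$ or $\last$. By (M1) and (M2), it is $\last$ if and only if $\phi_t(r)=n$. Hence the pointers used on track $t$ are $p_1^{\phi_t},\dots,p_n^{\phi_t}$, and $\phi_t$ is a frame. The remaining conditions of the moves say that $x_t=u_t\circ\phi_t$.

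Conversely, given the rule and the frames, put $u_t=u_0$ and $\phi_t=\phi_0$ for $t>j$. Let $x_t=u_t\circ\phi_t$ for all $t\in I$. Following the run of the automaton on $u_0,\dots,u_d$, and using $p_i^{\phi_t}$ on track $t$ in the $i$th move, we obtain the required path.
\end{claimproof}

Call the instance \emph{degenerate} if a certificate is reachable from $\start_*(x)$. Since (M3) and (M4) ignore $x$, this property does not depend on $x\in W^m$ and can be tested in polynomial time. In a degenerate instance every implication $\Rightarrow x_0$ is certified by a member of $G$. Thus $\Lambda^m\subseteq G$ and the answer is `yes'.

\begin{claim}\label{unique}
If the instance is not degenerate, then any two frames $\phi,\psi$ have the same length $n$, and for each $i\in[n]$ there is a coordinate $r$ with $\phi(r)=\psi(r)=i$. In particular, frames are surjective, and $u\circ\phi=v\circ\psi$ implies $u=v$.
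\end{claim}
\begin{claimproof}
Let $\phi$ and $\psi$ have lengths $n\leq n'$, and let $i\leq n$. Begin at a tuple $\start_*(x)$. Use the pointers of $\phi$ in order on track $0$, and those of $\psi$ on all other tracks. The conditions on $\eps$ hold throughout, so we can make $i-1$ moves (M3). Since the instance is not degenerate, the condition of (M4) must fail for the $i$th pointers in some coordinate $r$. Then $p_i^\phi(r)=p_i^\psi(r)\in\{\now,\last\}$, so $\phi(r)=\psi(r)=i$. For $i=n$ the common symbol is $\last$, which gives $n'=n$.
\end{claimproof}

\begin{claim}\label{partial}
$\SMP(\K)\equiv_m\HORN^=(\Sy)$.
\end{claim}
\begin{claimproof}
By the discussion above, it suffices to reduce nondegenerate instances with $b\in\Lambda^m$. We attach an atom $\at(x)$ to each $x\in\Lambda^m$. If $x=u\circ\phi$ for some frame $\phi$, let $\at(x)=u$; this is well defined by Claim~\ref{unique}. Otherwise let $\at(x)$ be a variable whose name is $x$.

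This atom can be computed in polynomial time. A sequence $p_1,\dots,p_n$ of pointers comes from a frame if and only if
\begin{itemize}
\item $p_1$ has no entry $\past$, and $p_n\in\{\past,\last\}^m$;
\item for $i<n$, the pointer $p_i$ has no entry $\last$, and for all $r$ we have $p_{i+1}(r)=\past\iff p_i(r)\neq\wait$.
\end{itemize}
We need such a sequence in which $x$ is constant on each of the sets $\{r\mid p_i(r)\in\{\now,\last\}\}$. Finding one is a path search in a graph whose vertices are pointers.

Let $\Phi$ consist of the clauses $\Rightarrow\at(x)$ for $x\in S\cap\Lambda^m$, and the clauses
\[
\at(x_1),\dots,\at(x_j)\Rightarrow\at(x_0)
\]
for all implications $x_1,\dots,x_j\Rightarrow x_0$ certified by vertices reachable from $S\cap T^m$. Then $(\Phi,\at(b))$ is an instance of $\HORN^=(\Sy)$ which is computable in polynomial time. We show that $b\in G$ if and only if $\at(b)\in\Cl(\Sy,\Phi)$.

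The set $\{x\in\Lambda^m\mid\at(x)\in\Cl(\Sy,\Phi)\}$ contains $S\cap\Lambda^m$. By Claim~\ref{scan}, nondegeneracy, and the choice of $\Phi$, it is closed under all implications certified by members of $G$. So it contains $G\cap\Lambda^m$.

For the other direction, let $Y$ consist of the atoms $\at(x)$ with $x\in G\cap\Lambda^m$, together with all words whose length is not the length of a frame. By Claim~\ref{scan} applied to (R4), if $u\circ\phi\in G$ for one frame $\phi$, then $u\circ\psi\in G$ for every frame $\psi$. Therefore $\at(x)\in Y$ if and only if $x\in G$. It follows that $Y$ is closed under $\Phi$ and, by Claim~\ref{scan}, under $\Sy$. Thus $\at(b)\in\Cl(\Sy,\Phi)$ implies $b\in G$. We have proved that $\SMP(\K)\leq_m\HORN^=(\Sy)$.

Now let $(\Phi,\beta)$ be an instance of $\HORN^=(\Sy)$ with words of length $n$. (Take $n=1$ if no word occurs.) By introducing variables for conjunctions, we may assume that every clause has at most two premises. Let the variables be $v_1,\dots,v_\ell$. Put $m=n+\ell$, and define $\phi\colon[m]\to[n]$ by $\phi(r)=\min(r,n)$. Encode a word $u$ by $u\circ\phi$. Fix distinct $a,a'\in\Lambda$, and encode $v_i$ by the tuple which has $a'$ in coordinate $n+i$ and $a$ elsewhere. This tuple is not of the form $u\circ\phi$. Let $b$ be the code of $\beta$, and let $S$ consist of
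\begin{itemize}
\item the tuples $p_1^\phi,\dots,p_n^\phi$;
\item for each clause of $\Phi$, a certificate for the corresponding implication between codes;
\item $m$ tuples from $W^m$ which separate the coordinates.
\end{itemize}
Since $\phi$ is surjective, the conditions on $\eps$ force the $i$th edge of any path from a start tuple to use $p_i^\phi$ on every track. Hence $\phi$ is the only frame, and (M4) is never applicable along such a path. So the instance is not degenerate. No edge leaves a certificate, so the first reduction takes $(S,b)$ back to $(\Phi,\beta)$, up to the names of the variables. The two instances therefore have the same answer.
\end{claimproof}

\noindent\emph{Step 3: the algebra $\B$.}
By Lemma~\ref{blocker}, $\M$ has a finite model $\D$ with a blocker $C$. Replacing $\D$ and $C$ by $\D^2$ and $C\times D$, we may assume that $|C|\geq2$. Let
\[
B=\{x\in D^K\mid x(\kappa)\notin C\text{ for at most one }\kappa\in K\}.
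\]
Take a symbol $0\notin K$ and define $\sigma\colon B\to K\cup\{0\}$ by $\sigma(x)=\kappa$ if $x(\kappa)\notin C$, and $\sigma(x)=0$ if $x\in C^K$. Since $C$ is a blocker, $B$ is a subuniverse of $\D^K$, and each $h\in\Hs$ has an index $i$ such that
\begin{equation}\label{protect}
\sigma(h(x_1,\dots,x_n))\in\{0,\sigma(x_i)\}\quad\text{for all }x_1,\dots,x_n\in B.
\end{equation}
Choose distinct $\bot,\top\in C^K$, and for each $\kappa\in K$ choose $e_\kappa\in B$ with $\sigma(e_\kappa)=\kappa$. The algebra $\B$ has universe $B$ and the following operations:
\begin{itemize}
\item the operations $h\in\Hs$ inherited from $\D^K$;
\item all binary operations $g$ such that $\sigma(g(x,y))\in\{0,\sigma(x)\}$ for all $x,y\in B$;
\item for each operation $f$ of $\K$, the operation $\hat f$ with $\hat f(x_1,\dots,x_n)=e_\kappa$ if all $\sigma(x_i)$ lie in $K$ and $f(\sigma(x_1),\dots,\sigma(x_n))$ is defined and equals $\kappa$, and with $\hat f(x_1,\dots,x_n)=\bot$ otherwise.
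\end{itemize}
The operations of the first kind show that $\B$ satisfies $\M$.

Let $\emptyset\neq S\subseteq B^m$ and $b\in B^m$. Applying $\sigma$ coordinatewise, put
\[
J=\{r\in[m]\mid\sigma(b(r))\neq0\},\qquad S_J=\{\sigma(s|_J)\mid s\in S\}\cap K^J.
\]

\begin{claim}\label{transfer}
We have $b\in\langle S\rangle_\B$ if and only if both of the following hold:
\begin{enumerate}
\item[{\rm(1)}] $b(r)=b(r')$ whenever $s(r)=s(r')$ for all $s\in S$;
\item[{\rm(2)}] $J=\emptyset$ or $\sigma(b|_J)\in\langle S_J\rangle_\K$.
\end{enumerate}
\end{claim}
\begin{claimproof}
The first condition is clearly necessary. Suppose that $J\neq\emptyset$, and let $Z$ be the set of $c\in B^m$ such that $\sigma(c|_J)$ has an entry $0$ or belongs to $\langle S_J\rangle_\K$. Then $S\subseteq Z$. Let $c$ be the result of applying a basic operation to $c_1,\dots,c_n\in Z$, and suppose that $\sigma(c|_J)$ has no entry $0$. The operations of the first two kinds satisfy \eqref{protect}, so for them $\sigma(c|_J)=\sigma(c_i|_J)$ for some $i$. For $\hat f$, all the tuples $\sigma(c_i|_J)$ lie in $K^J$, hence in $\langle S_J\rangle_\K$, and $f$ takes them to $\sigma(c|_J)$. In every case $c\in Z$. Thus $\langle S\rangle_\B\subseteq Z$, and the second condition is necessary.

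Suppose that both conditions hold. By the second, the operations $\hat f$ give a tuple $c\in\langle S\rangle_\B$ with $\sigma(c|_J)=\sigma(b|_J)$. (If $J=\emptyset$, take any $c\in S$.) Partition $[m]$ into classes of coordinates on which all members of $S$ agree. Every function $B^2\to\{\bot,\top\}$ is a basic operation. So for each class $E$, the tuple $\chi_E$ which is $\top$ on $E$ and $\bot$ elsewhere belongs to $\langle S\rangle_\B$. By the first condition, $b$ has a constant value $z$ on $E$. The operation
\[
g(x,y)=
\begin{cases}
z&\text{if }y=\top\text{ and }\sigma(z)\in\{0,\sigma(x)\},\\
x&\text{otherwise}
\end{cases}
\]
is basic, and $g(c,\chi_E)$ agrees with $b$ on $E$ and with $c$ elsewhere. Treating the classes in turn, we transform $c$ into $b$.
\end{claimproof}

Claim~\ref{transfer} gives $\SMP(\B)\leq_m\SMP(\K)$. For the reverse reduction, replace each entry $\kappa$ of an instance of $\SMP(\K)$ by $e_\kappa$. The second condition of the claim then says that the original instance has a `yes' answer, and it implies the first. Together with Claims~\ref{regular} and~\ref{partial}, this shows that $\SMP(\B)\equiv_m\HORN(\R)$. All three constructions are effective, so (i) is proved.

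\medskip
(ii) For a finite algebra $\A$, let $\R_\A$ be the rule system over the alphabet $A$ with the rules $u_1,\dots,u_j\Rightarrow f(u_1,\dots,u_j)$, where $f$ is a basic operation applied coordinatewise. Then $\GEN(\R_\A)=\SMP(\A)$, so (a) implies (c). By (i) and Lemma~\ref{horn}, (c) implies (b). Trivially (b) implies (a).
\end{proof}

If we ask only for a lower bound, we need neither idempotence nor linearity. The next theorem extends \cite[Theorem 3.1]{Sh1} from linear conditions to all strong Maltsev conditions. The independence property of free generators used in its proof comes from the theory of few subpowers \cite{BIMMVW}.

\begin{theorem}\label{hard}
Let $\M=(\Hs,\Sigma)$ be any strong Maltsev condition which does not force a cube term. For every finite algebra $\A$ there is a finite algebra $\B$ which satisfies $\M$ and has $\SMP(\A)\leq_m\SMP(\B)$.
\end{theorem}
\begin{proof}
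Let $\D$ be a finite model of $\M$ without a cube term. Put $X=A\cup\{0\}$, where $0\notin A$, and let $\F$ be the free algebra on $X$ in the variety generated by $\D$. Then $\F$ is finite. Expand it to $\B$ by extending each basic operation of $\A$ to $F$, with value $0$ whenever an argument is outside $A$.

We first observe that no $v\in X^m$ lies in the subalgebra of $\F^m$ generated by $X^m\setminus\{v\}$. Suppose that $v=c(v_1,\dots,v_n)$ with all $v_i\in X^m\setminus\{v\}$. For each coordinate $r$, the identity $c(v_1(r),\dots,v_n(r))\approx v(r)$ holds in $\D$. Substitute $y$ for $v(r)$ and $x$ for the other members of $X$. Each $v_i$ differs from $v$ somewhere, so the resulting identities make $c$ a cube term of $\D$, a contradiction.

Now let $S\subseteq A^m$. Put $U=\langle S\rangle_\A\cup(X^m\setminus A^m)$ and $Z=\langle U\rangle_\F$. By the observation, $Z\cap X^m=U$. An added operation takes tuples of $Z$ to a tuple of $X^m$. If the result lies in $A^m$, then all the arguments lie in $Z\cap A^m=\langle S\rangle_\A$, and so does the result. Hence the result is always in $U$, and $Z$ is a subuniverse of $\B^m$. It follows that $\langle S\rangle_\B\cap A^m=\langle S\rangle_\A$, so the identity map on instances is a reduction.
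\end{proof}

\section{Applications}
We begin with a dichotomy for arbitrary strong Maltsev conditions. We then use Theorem~\ref{main} to produce new complexities, and to rule out a finite or decidable classification.

\begin{corollary}\label{dichotomy}
Let $\M$ be a strong Maltsev condition. Either $\M$ forces a cube term, and then $\SMP(\A)\in\mathrm{NP}$ for every finite $\A$ which satisfies $\M$, or some finite algebra which satisfies $\M$ has {\rm EXPTIME}-complete {\rm SMP}.
\end{corollary}
\begin{proof}
The SMP of a finite algebra with a cube term is in NP by \cite{BMS}. If $\M$ does not force a cube term, apply Theorem~\ref{hard} to the algebra of Kozik \cite{Koz}.
\end{proof}

For the rest of this section, $\M$ is a fixed condition which meets the hypotheses of Theorem~\ref{main}. For example, the two-element algebra with the operation $\neg x\wedge y$ has no cube term, but has terms for congruence $3$-distributivity and $3$-permutability, as well as a semilattice term \cite[Section 4]{Sh1}. So $\M$ may require all of these at once.

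\begin{corollary}\label{ph}
For each $k\geq1$, there are finite algebras which satisfy $\M$ and whose subpower membership problems are, respectively, $\Sigma_k^p$-complete and $\Pi_k^p$-complete under many-one reductions.
\end{corollary}
\begin{proof}
By padding, each of these classes has a complete problem of the form
\[
L=\{z\in\{0,1\}^+\mid Q_1y_1\cdots Q_ky_k\ R(z,y_1,\dots,y_k)\},
\]
where $R$ is decidable in polynomial time and the alternating quantifiers range over $\{0,1\}^{n}$, with $n=|z|$. We also read the $y_i$ as binary numbers. A \emph{node of level $i$} is a tuple $v=(z,y_1,\dots,y_i)$, where $0\leq i\leq k$. If $i<k$ and $Q_{i+1}=\forall$, we introduce a further object $v_{\leq y}$ for each $y\in\{0,1\}^n$. We write all these objects as words of length $n$, using disjoint alphabets for different kinds and levels.

Let $\R$ have the rules $\Rightarrow v$ for the nodes $v$ of level $k$ which satisfy $R$. For $v$ of level $i<k$ with $Q_{i+1}=\exists$, it has the rules $(v,y)\Rightarrow v$. If instead $Q_{i+1}=\forall$, it has the rules
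\[
(v,0^n)\Rightarrow v_{\leq 0^n},\qquad v_{\leq y},(v,y+1)\Rightarrow v_{\leq y+1},\qquad v_{\leq 1^n}\Rightarrow v.
\]
Then $z\in L$ if and only if $z\in\langle\emptyset\rangle_\R$, so $L\leq_m\GEN(\R)$.

Now let $S$ be arbitrary. A node of level $k$ is in $\langle S\rangle_\R$ if and only if it is in $S$ or satisfies $R$. In the existential case, $v\in\langle S\rangle_\R$ if and only if $v\in S$ or some $(v,y)$ is in $\langle S\rangle_\R$. In the universal case, $v\in\langle S\rangle_\R$ if and only if $v\in S$ or $v_{\leq1^n}\in\langle S\rangle_\R$. Also, $v_{\leq y}\in\langle S\rangle_\R$ if and only if, for every $y'\leq y$, either $(v,y')\in\langle S\rangle_\R$ or $S$ contains some $v_{\leq y''}$ with $y'\leq y''\leq y$. Any other word is in $\langle S\rangle_\R$ only if it is in $S$.

By downward induction, membership at level $i$ is expressed by the quantifiers $Q_{i+1},\dots,Q_k$ followed by a polynomial-time predicate. Thus $\GEN(\R)$ lies in the class for which $L$ is complete. By Lemma~\ref{horn}, $\HORN(\R)$ is complete for that class, and Theorem~\ref{main}(i) applies.
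\end{proof}

Call $L\subseteq\{0,1\}^*$ \emph{self-reducible} if it is decided by a polynomial-time machine with oracle $L$ which, on input $x$, queries only words that precede $x$ in the length-lexicographic order. This is the word-decreasing self-reducibility of J. Balc\'azar \cite{Bal}.

\begin{corollary}\label{self}
If $L$ is self-reducible, then there is a finite algebra $\B$ which satisfies $\M$ and has $L\leq_m\SMP(\B)\leq_T L$.
\end{corollary}
\begin{proof}
An \emph{assertion} is a pair $(x,e)$ with $x\in\{0,1\}^*$ and $e\in\{0,1\}$, written as the word $xe\#$. It is \emph{true} if $e=1\iff x\in L$. Fix a clocked machine for the self-reduction. Choose a nondecreasing polynomial $p$ such that $p(|x|)$ letters suffice to write two assertions about $x$, and also suffice to write the true assertions about all the queries made on input $x$. An \emph{$N$-list} is a sequence of assertions $(x,e)$ with $p(|x|)\leq N$, padded with blanks to length $N$. Let $\R$ have the following rules of length $N$.
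\begin{enumerate}
\item Derive the empty $N$-list from no premises.
\item From two $N$-lists, derive any $N$-list each of whose assertions occurs in one of the two.
\item From an $N$-list $u$, derive the $N$-list with the single assertion $(x,e)$, provided that the machine on input $x$ finds all its queries in $u$ and outputs $e$. Each query is answered by the first assertion about it in $u$.
\item From an $N$-list which contains both $(x,0)$ and $(x,1)$ for some $x$, derive any word of length $N$.
\end{enumerate}
By induction on $x$, every $N$-list with one true assertion is derivable from $\emptyset$. Hence so is every $N$-list of true assertions. If $S$ contains an $N$-list with a false assertion, then rules (2) and (4) show that $\langle S\rangle_\R$ contains every word of length $N$. Otherwise $\langle S\rangle_\R$ consists of $S$ and the $N$-lists of true assertions, since this set is closed under the rules. Thus $\GEN(\R)\leq_T L$. Moreover, $x\in L$ if and only if the $p(|x|)$-list with the single assertion $(x,1)$ is derivable from $\emptyset$. Now apply Lemma~\ref{horn} and Theorem~\ref{main}(i).
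\end{proof}

Let $\QP_k$ be the class of problems solvable in time $2^{O((\log n)^k)}$. Each $\QP_k$ is closed downward under $\leq_T$, and $\QP_1=\mathrm{P}$. By the time hierarchy theorem, these classes form a strictly increasing chain inside EXPTIME.

\begin{corollary}\label{examples}
Among the finite algebras which satisfy $\M$ there are
\begin{enumerate}
\item[{\rm(i)}] an algebra whose {\rm SMP} is Turing equivalent to {\rm \#SAT}, and
\item[{\rm(ii)}] for each $k\geq2$, an algebra whose {\rm SMP} is in $\QP_k$ but not in $\QP_{k-1}$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Corollary~\ref{self}, it suffices to find self-reducible languages with these properties.

(i) Choose a polynomial-time predicate $R$ for which counting the words $y\in\{0,1\}^{|z|}$ with $R(z,y)$ is equivalent to \#SAT. Let $L$ consist of the words $zyj$ with $|z|=|y|=|j|\geq 1$ such that bit number $j$ of $|\{y'\leq y\mid R(z,y')\}|$ is $1$. Then $L$ is Turing equivalent to \#SAT. It is self-reducible, since the count for $y$ is computed from $R(z,y)$ and the $|z|+1$ bits of the count for $y-1$.

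(ii) Take a language in $\QP_k\setminus\QP_{k-1}$. It is decided by a one-tape machine which halts on its first cell after fewer than $2^{\ell(n)}$ steps, where $\ell(n)=c\lceil\log_2(n+2)\rceil^k$ for some integer $c$. We let halting configurations repeat. Let $L$ consist of the quadruples $(z,s,i,a)$ such that, after $s$ steps on input $z$, cell $i$ has content $a$. Here the content includes the state if the head is on the cell. We encode a quadruple by a self-delimiting code of $z$, followed by $s$ and $i$ with $\ell(|z|)$ bits each, and then by $a$ with a fixed number of bits. The language $L$ lies in $\QP_k$. The original language reduces to it, so $L\notin\QP_{k-1}$. It is self-reducible, since a cell at time $s>0$ is determined by at most three cells at time $s-1$.
\end{proof}

The proof of the next corollary switches rules on and off according to their length. Part (i) then follows by the delayed diagonalization of R. Ladner \cite{Lad}. Since $\mathrm{P}\neq\mathrm{EXPTIME}$, its hypothesis holds, for instance, for a trivial algebra and Kozik's algebra.

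\begin{corollary}\label{dense}
\leavevmode
\begin{enumerate}
\item[{\rm(i)}] If $\A$ and $\A'$ are finite algebras with $\SMP(\A)<_T\SMP(\A')$, then some finite algebra $\B$ which satisfies $\M$ has
\[
\SMP(\A)<_T\SMP(\B)<_T\SMP(\A').
\]
\item[{\rm(ii)}] Neither the set of finite algebras whose {\rm SMP} is in {\rm P} nor its complement is recursively enumerable. Membership in this set remains undecidable for algebras which are promised to satisfy $\M$ and to have an {\rm SMP} that is either in {\rm P} or {\rm EXPTIME}-complete.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) We may assume that $A\cap A'=\emptyset$. For a set $X$ of positive integers, let $\R_X$ consist of $\R_\A$ and those rules of $\R_{\A'}$ whose length is in $X$. This is a rule system if `$n\in X$' is decidable in time polynomial in $n$, and then
\[
\SMP(\A)\leq_T\GEN(\R_X)\leq_T\SMP(\A').
\]
Instances with bounded word length can be solved in polynomial time. Hence $\GEN(\R_X)\leq_T\SMP(\A)$ if $X$ is finite, and $\SMP(\A')\leq_m\GEN(\R_X)$ if $X$ is cofinite.

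Enumerate the polynomially clocked oracle machines. Let statement $2e$ say that machine $e$ reduces $\GEN(\R_X)$ to $\SMP(\A)$. Let statement $2e+1$ say that machine $e$ reduces $\SMP(\A')$ to $\GEN(\R_X)$. We define $X$ together with a function $s$. Put $s(1)=0$, and let $n\in X$ if and only if $s(n)$ is even. To obtain $s(n+1)$, run $n$ steps of an exhaustive search for an input which refutes statement $s(n)$. The search writes word lengths in unary, so it consults $X$ only on $[n]$. Put $s(n+1)=s(n)+1$ if it succeeds, and $s(n+1)=s(n)$ otherwise. Then $s(n)$ is computable in time polynomial in $n$.

If $s$ were eventually constant, the corresponding statement would be true. The set $X$ would be cofinite for an even final value, and finite for an odd one. Either case gives $\SMP(\A')\leq_T\SMP(\A)$, a contradiction. So every statement is refuted, and $\GEN(\R_X)$ lies strictly between the two problems. Now apply Theorem~\ref{main}(ii).

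(ii) Let $\A$ be trivial and let $\A'$ be Kozik's algebra. Given a Turing machine, let $X$ be the set of $n$ such that it halts on the empty input within $n$ steps. By Theorem~\ref{main}(i), we can compute an algebra $\B$ which satisfies $\M$ and has $\SMP(\B)\equiv_m\HORN(\R_X)$. If the machine does not halt, then $X$ is empty and $\SMP(\B)\in\mathrm{P}$. If it halts, then $X$ is cofinite and $\SMP(\B)$ is EXPTIME-complete. Using the complement of $X$ interchanges the two outcomes. Thus the complement of the halting problem reduces to each of the two sets in the statement.
\end{proof}

One might now expect every problem in EXPTIME to be equivalent to a subpower membership problem. An argument in the style of Karp and Lipton \cite{KL} shows that this would collapse two complexity classes.

\begin{proposition}\label{limit}
If $\SMP(\A)$ has circuits of polynomial size, then $\SMP(\A)\in\Pi_2^p$. Consequently, if every problem in {\rm EXPTIME} is Turing equivalent to the {\rm SMP} of a finite algebra, then $\mathrm{2EXPTIME}=\mathrm{EXPSPACE}$.
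\end{proposition}
\begin{proof}
Fixing $S$ in a circuit for $\SMP(\A)$ gives a circuit of polynomial size which defines $\langle S\rangle_\A$. So $b\notin\langle S\rangle_\A$ if and only if some circuit within this size bound defines a subset of $A^m$ which contains $S$, omits $b$, and is closed under the basic operations. This is a $\Sigma_2^p$ statement.

Let $L\subseteq\{0,1\}^*$ be decidable in time $O(2^{2^{n^c}})$. Let $N(x)$ be the number with binary expansion $1x10^{|x|^c}$. Then $L'=\{1^{N(x)}\mid x\in L\}$ is in EXPTIME. Suppose that $L'\equiv_T\SMP(\A)$. Since $L'$ is a language over one letter, $\SMP(\A)$ has circuits of polynomial size. By the first part, $\SMP(\A)$ is in PSPACE, and hence so is $L'$. Thus $L\in\mathrm{EXPSPACE}$. The inclusion $\mathrm{EXPSPACE}\subseteq\mathrm{2EXPTIME}$ always holds.
\end{proof}

For conditions which are neither idempotent nor linear, we have proved in general only the lower bound of Theorem~\ref{hard}. Also, the algebras of Theorem~\ref{main} are not idempotent, even when $\M$ is.

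\begin{question}
Does Theorem~\ref{main} hold for every strong Maltsev condition which does not force a cube term? Is every subpower membership problem Turing equivalent to that of a finite idempotent algebra?
\end{question}

\end{document}
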